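# LARGE DEVIATIONS FOR MULTICLASS FIFO NETWORKS WITH FEEDBACK

Claude

*Autonomous unpublished manuscript*

We study open multiclass queueing networks whose stations serve customers in order of arrival. For networks of Kelly type, with arbitrary routing and not necessarily Markovian input, the sample path large deviation principle is proved with an explicit rate function in integral form. Service may depend on the class at every station that shares no cycle with another station. The principle is also obtained for all Markovian two-station networks with bounded routes, stable or not. As an application, the large deviations of the stationary queue lengths are identified with the quasipotential.

## 1. Introduction.

The theory of Dupuis and Ellis [11] and Ignatiouk-Robert [13] gives the large deviations of queueing networks whose vector of queue lengths is a partially homogeneous Markov process. It does not cover the most common service discipline, first in, first out (FIFO), once several classes of customers share a queue. The state of a FIFO station is a word, and the service of this word reproduces the past arrivals with a delay that depends on the state. Thus the statistics are discontinuous at the boundary, and the fluid dynamics is infinite dimensional.

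The purpose of this paper is to prove large deviation principles for such networks in the presence of feedback.

1.1. *Sample path large deviation principle.* A sequence $(Z_n)$ of random elements of a metric space satisfies the *large deviation principle* with a *good rate function* $I$ if the sets $\{I\le v\}$ are compact and

$$\liminf_{n\to\infty}\frac1n\log \mathbb P(Z_n\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad \limsup_{n\to\infty}\frac1n\log \mathbb P(Z_n\in\mathcal C)\le-\inf_{\mathcal C}I$$

for all open sets $\mathcal O$ and closed sets $\mathcal C$. Spaces of paths carry the Skorohod topology. All paths of finite cost below are continuous, so convergence to them is locally uniform.

1.2. *Earlier results.* For Jackson networks, which have one class per station, the rate function was identified by Atar and Dupuis [2] and Ignatiouk-Robert [12]. Puhalskii treated their non-Markovian version and its stationary distribution [18, 19, 20].

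With several classes, there are results for a shared buffer and for feedforward networks; see Chang [6], O'Connell [17], Bertsimas, Paschalidis and Tsitsiklis [3] and Majewski [16]. There the stations can be treated one after another. To our knowledge, no sample path principle was available for multiclass FIFO networks with cycles of stations, even for the product form networks of Kelly [14].

Feedback creates two difficulties. First, the fluid equations may have several solutions for the same input, so the contraction principle does not apply. This happens even when all service rates are equal, as shown in the Appendix. Second, a polygonal interpolation of a trajectory usually violates the FIFO rule and has infinite cost. The approximations of [11] and [13] are therefore unavailable.

1.3. *Results.* A station is called a *Kelly station* if all its classes use the same sequence of service times. We prove three theorems.

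- Theorem 1 gives the sample path principle, with an explicit rate function, when every cycle of two or more stations consists of Kelly stations. It applies to Kelly networks of any size and topology.
- Theorem 2 concerns Markovian networks with bounded routes. It requires this condition only of the cycles that omit some station. It therefore covers arbitrary service rates on two stations, including the unstable network of Bramson [4], and on a ring.
- Theorem 3 gives the large deviations of the stationary distribution in both settings.

The upper bound is proved for every FIFO network. For networks outside these two classes, the existence of a full principle remains open.

Section 2 contains the statements and an outline of the method. The stationary distribution is studied in Section 3. Theorems 1 and 2 are proved in Sections 4 and 5.

## 2. General results.

2.1. *Definitions and assumptions.* There are stations $j=1,\dots,N$ and classes $k=1,\dots,K$. Each class is served at one station, and we write $k\in j$. The classes of a station are divided into *groups* $g\subset j$. A Kelly station has a single group. A subscript $g$ or $j$ on a quantity indexed by classes denotes the sum over these classes, and $|\cdot|$ is the $\ell^1$ norm.

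Each station has one nonidling FIFO server. Simultaneous arrivals are ordered by a fixed rule. The network is driven by the following independent processes.

(a) $E_k(t)$ counts the external arrivals of class $k$, for $k$ in a given set $\mathcal E$.

(b) $S_g(t)$ counts the services completed when the server has worked for a time $t$ on the group $g$. It has unit jumps.

(c) $\Phi_{kl}(m)$ counts those of the first $\lfloor m\rfloor$ served customers of class $k$ who move to class $l$, where $l=0$ means leaving. These choices are independent, with probabilities $p_{kl}$.

The *edges* are the pairs $(0,k)$ with $k\in\mathcal E$ and the pairs $(k,l)$ with $p_{kl}>0$. A *route* is a sequence $(0,k_1,\dots,k_m,0)$, where the $k_i$ are classes and consecutive pairs are edges. Two conditions are assumed throughout.

$(A_1)$ Every class lies on a route.

$(A_2)$ Each sequence $E_k(n\,\cdot)/n$ and $S_g(n\,\cdot)/n$ satisfies the large deviation principle on $[0,\infty)$ with a good rate function. This function equals $\int_0^\infty\ell(\dot x)\,dt$ for absolutely continuous nondecreasing $x$ with $x(0)=0$, and $+\infty$ otherwise. Here $\ell=\ell_k$ or $\ell_g$ is a continuous convex function from $\mathbb R_+$ to $\mathbb R_+$ with $\ell(y)/y\to\infty$. It has a unique zero, $\lambda_k>0$ or $\mu_g>0$.

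For a Poisson process of rate $\lambda$, condition $(A_2)$ holds with $\ell(y)=\psi(y,\lambda)$, where

$$\psi(x,y)=x\log(x/y)-x+y .$$

It also holds for Markov modulated Poisson processes and for renewal processes with, for example, phase type or gamma intervals; see [9, 21].

Let $Z_n(t)$ be the vector of the numbers of crossings of the edges up to time $nt$, divided by $n$. Let $Q_n(t)\in\mathbb R_+^K$ be the vector of the numbers of customers at time $nt$, divided by $n$.

*Fluid paths.* The initial content is recorded as if it had arrived during $[-1,0]$. An *initial profile* is a family of nondecreasing functions $A_k$ on $[-1,0]$, vanishing at $-1$, such that each $A_j$ is affine. The profiles of total mass at most $b$ form a compact set. The initial words of the network define a profile, by linear interpolation of their class counts divided by $n$.

A *fluid path* on $[0,T]$ consists of an initial profile and of continuous nondecreasing functions $F=(F_{kl})$, indexed by the edges, with $F(0)=0$. The functions

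$$A_k(t)=A_k(0)+\sum_lF_{lk}(t),\qquad D_k(t)=\sum_lF_{kl}(t)$$

are required to satisfy the FIFO rule:

$$\text{for all } j \text{ and } t \text{ there is } u\le t \text{ such that } D_k(t)=A_k(u)\text{ for all }k\in j. \tag{1}$$

Its queue length is $Q=A-D\ge0$. It *starts empty* if $Q(0)=0$. The restriction of a fluid path to a subinterval is again a fluid path, with the current content as its profile. The derivatives of $F,A,D$ are denoted by $f,a,d$.

One can write $A_k=\Theta_k\circ A_j$ for $k\in j$, with $\Theta_k$ nondecreasing and $1$-Lipschitz. Then (1) gives

$$D_k=\Theta_k\circ D_j. \tag{2}$$

*The rate function.* For a set $\Lambda$ of stations and a vector $f\ge0$ of edge rates, let $d_k=\sum_lf_{kl}$ and

$$L_\Lambda(f)=\sum_{k\in\mathcal E}\ell_k(f_{0k})+\sum_{k\ge1,\;l\ge0}f_{kl}\log\frac{f_{kl}}{p_{kl}d_k}+\sum_j\min_\beta\sum_{g\subset j}\beta_g\,\ell_g\Big(\frac{d_g}{\beta_g}\Big). \tag{3}$$

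The minimum is over $\beta_g\ge0$ with $\sum_{g\subset j}\beta_g\le1$, and equality is required if $j\in\Lambda$. A term with $\beta_g=0$ is $0$ if $d_g=0$ and $+\infty$ otherwise. For a Kelly station the minimum equals $\ell_g(d_j)$ if $j\in\Lambda$, and $\ell_g(d_j\vee\mu_g)$ if $j\notin\Lambda$.

The *cost* of an absolutely continuous fluid path is

$$I_{[0,T]}(F)=\int_0^TL_{\Lambda(t)}(f(t))\,dt,\qquad \Lambda(t)=\{j:Q_j(t)>0\}. \tag{4}$$

All other paths have infinite cost.

The function $L_\Lambda$ is finite, convex and lower semicontinuous on an orthant. It is therefore continuous, by Theorem 10.2 of [22]. Since $\ell(y')\le\ell(0)+\ell(y)$ for $y'\le y$, we also have

$$L_{\Lambda'}\le L_\Lambda\ \text{ if }\Lambda'\subset\Lambda,\qquad L_\Lambda(f')\le L_\Lambda(f)+C(1+|f|)\ \text{ if }0\le f'\le f. \tag{5}$$

*Regular sets.* Draw an arrow from station $i$ to station $j$ if $p_{kl}>0$ for some $k\in i$ and $l\in j$. A set of stations is *regular* if every strongly connected component of the graph induced on it is a single station or consists of Kelly stations. Subsets of regular sets are regular.

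2.2. *The main theorems.* We begin with a bound that holds for every network.

PROPOSITION 2.1. *The fluid paths with $|Q(0)|\le b$ and $I_{[0,T]}(F)\le v$ form a compact set. For any sequence of initial states with at most $bn+o(n)$ customers and any closed set $\mathcal C$,*

$$\limsup_{n\to\infty}\frac1n\log\mathbb P\big((Z_n,Q_n)\in\mathcal C\big)\le-\inf\{I_{[0,T]}(F):|Q(0)|\le b,\ (F,Q)\in\mathcal C\}.$$

The main result shows that this bound is exact for regular networks.

THEOREM 1. *Suppose that the set of all stations is regular and that there are $o(n)$ customers initially. Then $(Z_n)$ satisfies the large deviation principle on $[0,T]$. The good rate function is given by* (4) *on fluid paths starting empty, and is infinite elsewhere.*

The principle for $(Q_n)$ follows, because $Q_n-Q_n(0)$ is a linear function of $Z_n$.

Call the network *Markovian* if all $E_k$ and $S_g$ are Poisson processes. The collection $X(t)$ of words is then a Markov chain, with transition function $P_t$ and empty state $\varnothing$. By supermultiplicativity, the limit

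$$\gamma=-\lim_{t\to\infty}t^{-1}\log P_t(\varnothing,\varnothing)$$

exists in $[0,\infty)$, and $P_t(\varnothing,\varnothing)\le e^{-\gamma t}$ for all $t$. If $\varnothing$ is recurrent, then $\gamma=0$.

For a continuous $\phi:[0,T]\to\mathbb R_+^K$ with $\phi(0)=0$, let $(u_i,v_i)$ be its *excursions*, the components of $\{t\in(0,T):\phi(t)\ne0\}$. Define

$$J_{[0,T]}(\phi)=\gamma\,\mathrm{Leb}\{\phi=0\}+\sum_i\inf\{I_{[u_i,v_i]}(F):Q=\phi\text{ on }[u_i,v_i]\}.$$

Let $J_{[0,T]}=+\infty$ on all other paths.

THEOREM 2. *Suppose that the network is Markovian and initially empty, that its routes have bounded length, and that every proper subset of the stations is regular. Then $(Q_n)$ satisfies the large deviation principle on $[0,T]$ with the good rate function $J_{[0,T]}$.*

The lower bounds combine a uniqueness theorem for a class of paths with the density of this class in cost. This scheme is familiar from hydrodynamic limits [15]. Our class consists of the *simple* paths: fluid paths that start empty and are piecewise linear, with positive slopes on all edges.

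For density, each station is described by the map sending an arrival time to the corresponding departure time, as in the theory of dynamic traffic flows [7]. We approximate these maps and compute the service rates afterwards. The FIFO rule is then automatic, and no feedback equation has to be solved.

For uniqueness, we adapt the entropy method that Bramson [5] used to prove the stability of Kelly networks. The entropy is taken relative to the simple path, whose stations may be overloaded.

## 3. Application: the stationary distribution.

Assume the following.

$(B_1)$ Each $E_k$ and $S_g$ counts marked transitions of an irreducible finite Markov chain in continuous time.

$(B_2)$ There is $c>0$ such that every fluid path of zero cost satisfies $Q(t)=0$ for $t\ge c|Q(0)|$.

Under $(B_1)$, the words and the phases form a countable Markov chain. Condition $(A_2)$ holds with the same functions $\ell$ for all initial phases.

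The paths of zero cost are solutions of the usual FIFO fluid model. Thus $(B_2)$ is fluid stability, the standard sufficient condition for the existence of a stationary distribution [8].

In the setting of Theorem 1, condition $(B_2)$ holds as soon as all traffic intensities are less than one. For Kelly networks this is the theorem of Bramson [5]. For a single station, the total remaining work decreases at a constant rate until it vanishes. The general case follows by emptying the strongly connected components one after another.

Define the quasipotential

$$V(q)=\inf\{I_{[0,T]}(F):T>0,\ Q(0)=0,\ Q(T)=q\}.$$

THEOREM 3. *Let the network be as in Theorem 1 or Theorem 2, and assume $(B_1)$ and $(B_2)$. Let $Q^*$ be the vector of queue lengths under a stationary distribution $\pi$. Then $(Q^*/n)$ satisfies the large deviation principle with the good rate function $V$.*

LEMMA 3.1. *There are $\kappa,C>0$ such that:*

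(i) $\mathbb P(|Q^*|>m)\le Ce^{-\kappa m}$ *for all $m$;*

(ii) *a fluid path whose queue length does not vanish on $[0,T]$ satisfies $T\le C(|Q(0)|+I_{[0,T]}(F))$.*

PROOF. By $(B_2)$ and the compactness in Proposition 2.1, there is $\kappa>0$ such that

$$|Q(0)|\le m\ \text{ and }\ |Q(cm)|\ge m/2\quad\Longrightarrow\quad I_{[0,cm]}(F)\ge\kappa m \tag{6}$$

for $m=1$. By scaling, (6) holds for all $m>0$.

By Proposition 2.1, for large $m$, a network starting with at most $2m$ customers has more than $m$ customers at time $2cm$ with probability at most $e^{-\kappa m}$. Stationarity gives

$$\mathbb P(|Q^*|>m)\le\mathbb P(|Q^*|>2m)+e^{-\kappa m}.$$

Iteration proves (i).

For (ii), let $t_0=0$, $m_i=|Q(t_i)|$ and $t_{i+1}=t_i+cm_i$. Since $|Q|$ is bounded away from zero, there is a last index $i_*$ with $t_{i_*}\le T$. For $i<i_*$, let $I_i$ be the cost on $[t_i,t_{i+1}]$.

The bound $y\le C_1+\ell_k(y)$ controls the external arrivals and gives $m_{i+1}\le C_2(m_i+I_i)$. If $I_i<\kappa m_i$, then $m_{i+1}\le m_i/2$ by (6). In either case,

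$$m_{i+1}\le m_i/2+C_3I_i.$$

Summing, we obtain $T<c\sum_{i\le i_*}m_i\le2c\,(m_0+C_3I_{[0,T]}(F))$. □

PROOF OF THEOREM 3. Proposition 2.1, applied to the whole space, provides a path of zero cost starting empty. By $(B_2)$ it stays empty.

By Lemma 3.1(ii), a path of cost at most $v+1$ lasts at most $T=C(v+1)$ after the last zero of $Q$. Its earlier part can be replaced by the empty path of zero cost. It follows, using compactness, that

$$\{V\le v\}=\{Q(T):Q(0)=0,\ I_{[0,T]}(F)\le v\}.$$

So $V$ is a good rate function.

For an open set $\mathcal O$, a state $\xi$ and any $T$,

$$\mathbb P(Q^*/n\in\mathcal O)\ge\pi(\xi)\,\mathbb P_\xi(Q_n(T)\in\mathcal O).$$

In the setting of Theorem 1, any $\xi$ with $\pi(\xi)>0$ gives the lower bound. In the setting of Theorem 2, take $\xi=\varnothing$. This state is accessible from all others, so $\pi(\varnothing)>0$ and $\gamma=0$. Hence $J_{[0,T]}(Q)\le I_{[0,T]}(F)$, and the lower bound follows again.

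Let $\mathcal C$ be closed and $0\le v<\inf_{\mathcal C}V$. Choose $b>v/\kappa$ and $T>C(b+v)$. A fluid path with $|Q(0)|\le b$ and cost at most $v$ is empty at some time in $[0,T]$. Hence $V(Q(T))\le v$ and $Q(T)\notin\mathcal C$. Now

$$\mathbb P(Q^*/n\in\mathcal C)\le\mathbb P(|Q^*|>bn)+\sup_{|\xi|\le bn}\mathbb P_\xi(Q_n(T)\in\mathcal C),$$

where $|\xi|$ is the number of customers. Both terms are at most $e^{-vn+o(n)}$, by Lemma 3.1(i) and Proposition 2.1. □

## 4. Proof of Theorem 1.

By $(A_2)$, independence and Mogulskii's theorem ([10], Theorem 5.1.2), the scaled inputs $(E,S,\Phi)(n\,\cdot)/n$ satisfy the large deviation principle. For an absolutely continuous input $x=(E,S,\Phi)$ starting at zero, with each $(\dot\Phi_{kl})_l$ a probability vector, the good rate function is

$$H(x)=\int_0^\infty\Big[\sum_k\ell_k(\dot E_k)+\sum_g\ell_g(\dot S_g)+\sum_{k,l}\dot\Phi_{kl}\log\frac{\dot\Phi_{kl}}{p_{kl}}\Big]dt .$$

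It is infinite for all other inputs.

A fluid path is a *solution for $x$* if there are nondecreasing Lipschitz functions $B_g$ with $B_g(0)=0$ such that

$$F_{0k}=E_k,\qquad F_{kl}=\Phi_{kl}\circ D_k,\qquad D_g=S_g\circ B_g, \tag{7}$$

$$\sum_{g\subset j}\dot B_g\le1\ \text{ a.e., with equality on }\{Q_j>0\}. \tag{8}$$

LEMMA 4.1. *Let $x_n\to x$ with $H(x)<\infty$. Suppose that the scaled initial masses are bounded. Then every subsequence of the scaled trajectories produced by $x_n$ has a further subsequence that converges uniformly, with its profiles, to a solution for $x$. The same holds for fluid solutions for $x_n$.*

PROOF. The trajectories satisfy (7) and (8), with $B_g$ the scaled working times. Pass to a subsequence along which the profiles and the $1$-Lipschitz functions $B_g$ converge. Then $D_g=S_g\circ B_g$ converges uniformly to a continuous function.

The increments of every flow are dominated by those of some $E_k$ or $D_g$. So all flows converge uniformly to continuous functions along a further subsequence, and (7) passes to the limit. If the limit $Q_j$ is positive on a compact interval, station $j$ is busy there for large $n$. This gives (8).

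Finally, the served customers form an initial segment of the arrival order. So for each $j$ and $t$ there is $u\le t$ with $A_k(u-)\le D_k(t)\le A_k(u)$ for all $k\in j$. In the limit this is (1). □

LEMMA 4.2. *The cost $I_{[0,T]}(F)$ is the minimum of $H(x)$ over the inputs for which $F$ is a solution. If $F$ is simple, there is a minimizer that is piecewise linear with positive slopes, and the corresponding $B_g$ are piecewise linear with positive slopes.*

PROOF. Let $F$ be a solution for $x$ with $H(x)<\infty$. The functions in (7) are absolutely continuous and monotone, so a change of variables gives

$$\int_0^{B_g(T)}\ell_g(\dot S_g)\,du=\int_0^T\dot B_g\,\ell_g(d_g/\dot B_g)\,dt .$$

The routing terms are transformed in the same way. Taking $\beta=\dot B$ in (3) yields $I_{[0,T]}(F)\le H(x)$.

Conversely, let $F$ have finite cost. Choose a measurable minimizer $\beta(t)$ in (3) and let $B_g=\int\beta_g$. Since $d_g=0$ a.e. on $\{\beta_g=0\}$, the equations (7) define absolutely continuous $E,S,\Phi$ on the intervals used. Extend them with the slopes $\lambda_k,\mu_g,p_{kl}$. Then $H(x)=I_{[0,T]}(F)$. For a simple path, $\beta$ can be chosen to be a step function, and it is positive because $d_g>0$. □

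PROOF OF PROPOSITION 2.1. Compactness follows from the two lemmas and the goodness of $H$.

Let $\mathcal W_m$ be the closure of the set of scaled inputs that produce $(Z_n,Q_n)\in\mathcal C$ for some $n\ge m$. The upper limit in the statement is at most $-\inf_{\mathcal W_m}H$. Since $H$ is good, these infima increase to the infimum over $\bigcap_m\mathcal W_m$.

If $x$ belongs to this intersection and $H(x)<\infty$, Lemma 4.1 gives a solution for $x$ with $|Q(0)|\le b$ and $(F,Q)\in\mathcal C$. Its cost is at most $H(x)$. □

The next proposition holds for every network.

PROPOSITION 4.1. *Let $F$ be a fluid path of finite cost starting empty. There are simple paths $F^m$ converging uniformly to $F$ such that $\limsup_m I_{[0,T]}(F^m)\le I_{[0,T]}(F)$.*

PROOF. First extend $F$ to an absolutely continuous fluid path on some $[0,T']$ with $Q(T')=0$. To do so, stop the external arrivals and give each class a successor one step closer to $0$. Let the stations take turns, each serving at unit speed what it holds at the beginning of its turn. The network is empty after $K$ rounds. Costs are still computed on $[0,T]$.

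*Step 1. Departure time maps.* Let

$$\tau_j(t)=\inf\{u\ge0:D_j(u)\ge A_j(t)\}.$$

For $a_j\,dt$-almost every $t$ we have $\tau_j(t)\ge t$, with strict inequality if $Q_j(t)>0$.

Every $h\in L^1$ vanishing on $\{a_j=0\}$ can be written as $h=\theta(A_j)a_j$ with $\theta\in L^1$. The image of $h\,dt$ under $\tau_j$ has the density

$$U_jh=\theta(D_j)\,d_j .$$

The operator $U_j$ is a positive isometry. By (2), $U_ja_k=d_k$ for $k\in j$.

Given a route and a density $h_0\ge0$ of entry times, define $h_i=U_jh_{i-1}$, where $j$ is the $i$th station of the route. Placing $h_0,h_1,\dots$ on the successive edges gives a *route flow*. A *cycle flow* places one density $h\ge0$ on all edges of a simple cycle of classes. It is required that $h$ vanish whenever $Q_j>0$ for a station $j$ of the cycle.

*Step 2. The flow $f$ is a countable sum of route flows and cycle flows.* Let a particle enter with class and time distributed according to the measure $f_{0k}(t)\,dt$. If it arrives in class $k\in j$ at time $t$, it leaves at time $u=\tau_j(t)$ and moves to $l$ with probability $f_{kl}(u)/d_k(u)$.

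By induction on the number of steps, using $U_ja_k=d_k$, the intensity $\bar f$ of its crossings satisfies $\bar f\le f$. In particular, almost every particle leaves after finitely many steps. Sorting the particles by their routes shows that $\bar f$ is a sum of route flows.

The remainder $f^\circ=f-\bar f\ge0$ has no external arrivals and satisfies $U_ja_k^\circ=d_k^\circ$. Its queue lengths $Q_k^\circ$ are nonnegative because $\tau_j(t)\ge t$. Their sum is $-\sum_kF^\circ_{k0}\le0$. Hence $F^\circ_{k0}=0$ and $a_k^\circ=d_k^\circ$. It follows that

$$\int(\tau_j(t)-t)\,a_k^\circ(t)\,dt=0,$$

so $a_k^\circ=0$ a.e. on $\{Q_j>0\}$. Thus $f^\circ(t)$ is a circulation among the classes of the empty stations. Removing simple cycles from it in a fixed order decomposes it into cycle flows.

*Step 3. Truncation.* Keep the first $M$ routes. On each of them, keep the particles that cross the successive edges at times when the respective densities $h_i$ are at most $M$. Truncate the cycle densities at $M$. The resulting flows $f^{(M)}$ are bounded and increase to $f$. Let

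$$\tilde I(f')=\int_0^TL_{\Lambda(t)}(f'(t))\,dt,$$

where $\Lambda(t)$ always refers to the original path. By (5) and dominated convergence, $\tilde I(f^{(M)})\to I_{[0,T]}(F)$.

It remains to approximate $f^{(M)}$ in $L^1$, for fixed $M$, by simple paths whose cost is asymptotically at most $\tilde I(f^{(M)})$.

*Step 4. Piecewise linear departure time maps.* Fix $j$. Let $\hat A,\hat D$ be the linear interpolations of $A_j,D_j$ with mesh $T'/m$, and let $\varepsilon_m=\|\hat A-\hat D-Q_j\|_\infty$. Define

$$R^m=(\hat A-\hat D-\varepsilon_m)^+,\qquad A^m(t)=\hat A(t)+t/m,\qquad D^m=A^m-R^m .$$

Then $0\le R^m\le Q_j$. The slope of $D^m$ is $1/m$ plus the slope of $\hat A$ or of $\hat D$. Therefore

$$\tau_j^m=(D^m)^{-1}\circ A^m$$

is an increasing piecewise linear homeomorphism of $[0,T']$, and

$$\tau_j^m(t)\ge t,\quad\text{with equality whenever }Q_j(t)=0. \tag{9}$$

We have $\dot Q_j=0$ a.e. on $\{Q_j=0\}$, and $\mathbf 1_{\{R^m>0\}}\to\mathbf 1_{\{Q_j>0\}}$ pointwise. Hence $\dot A^m\to a_j$ and $\dot D^m\to d_j$ in $L^1$.

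The transport $U_j^m$ of densities by $\tau_j^m$ is an isometry of $L^1$ that maps $\theta(A^m)\dot A^m$ to $\theta(D^m)\dot D^m$. For bounded continuous $\theta$, these two functions converge in $L^1$ to $\theta(A_j)a_j$ and $\theta(D_j)d_j$. Such $\theta$ are dense. Consequently, for every $h$ in the domain of $U_j$,

$$h^m\to h\ \text{ in }L^1\quad\Longrightarrow\quad U_j^mh^m\to U_jh\ \text{ in }L^1. \tag{10}$$

*Step 5. The simple paths.* Approximate the entry densities of the routes of $f^{(M)}$ by nonnegative step functions, and transport them by the operators $U_j^m$. Approximate each cycle density by nonnegative step functions vanishing outside the set where $\tau_j^m(t)=t$ for all stations $j$ of the cycle. This is possible by (9). The sum $f^m$ is a step function, and $f^m\to f^{(M)}$ in $L^1$ by (10).

Fix $M'>\sup|f^{(M)}|$. The set $W_m=\{|f^m|>M'\}$ is a finite union of intervals, and $\int_{W_m}|f^m|\to0$. Delete all particles that cross an edge at a time in $W_m$, and delete the cycle flows on $W_m$. There are finitely many routes, so the change tends to zero in $L^1$. The new $f^m$ is a step function bounded by $M'$.

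Finally, add flows transported by the $U_j^m$, with a small constant entry density, along finitely many routes covering all edges. Choose the constant so that the added flow is at most $1/m$. All slopes are now positive.

Each constituent of the resulting flow satisfies $D_k(\tau_j^m(t))=A_k(t)$ for $k\in j$. Hence its integral $F^m$ satisfies (1) and is simple. By (9), its station $j$ is empty whenever $Q_j(t)=0$. By (5) and bounded convergence,

$$I_{[0,T]}(F^m)\le\tilde I(f^m)\to\tilde I(f^{(M)}).\qquad\square$$

PROPOSITION 4.2. *Let $F$ be simple, and let $x$ be the piecewise linear input of Lemma 4.2. Let $\tilde F$ be a solution for $x$ that coincides with $F$ up to a time $t_0<T$. If the set of stations empty at $t_0$ is regular, then $\tilde F=F$ on $[t_0,t_0+h]$ for some $h>0$.*

PROOF. The functions $S_g$ are strictly increasing, so the two solutions have the same working times at $t_0$. For small $h$, the path $F$ is linear on $[t_0,t_0+h]$, and so are the parts of the input that either solution uses.

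Denote the constant rates of $F$ by $f,a,d$, and the slopes of $S_g$ and $\Phi_{kl}$ by $\sigma_g$ and $r_{kl}$. Then

$$\tilde a_k=f_{0k}+\sum_lr_{lk}\tilde d_l,\qquad\sum_{g\subset j}\frac{\tilde d_g}{\sigma_g}\le1\ \text{ with equality on }\{\tilde Q_j>0\}, \tag{11}$$

and $F$ satisfies the same relations.

If $Q_j(t_0)>0$ and $h$ is small, station $j$ stays busy and serves only fluid that arrived before $t_0$. Then (1) and (11) determine its departures, so $\tilde D_k=D_k$ for $k\in j$.

Consider the strongly connected components of the set of empty stations, in topological order. By induction, the flow into a class $k$ of the current component $\Gamma$ from outside $\Gamma$ has the same constant rate $e_k\ge0$ in both solutions. Restrict all vectors and the matrix $r$ to the classes of $\Gamma$, and count time and flows from $t_0$. Then

$$\tilde Q(t)=et-(\mathrm{Id}-r^{\mathsf T})\tilde D(t).$$

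Since $r_{kl}>0$ on every edge, $(A_1)$ shows that $r$ has spectral radius less than one. It is therefore enough to prove that $\tilde Q=Q$ on $\Gamma$.

*Case 1. $\Gamma$ consists of Kelly stations.* For $j\in\Gamma$ let

$$\Delta_j(t)=\int_0^t\sum_{k\in j}\big[\psi(\tilde a_k,a_k)-\psi(\tilde d_k,d_k)\big]\,ds .$$

The function $\psi$ is nonnegative, jointly convex and homogeneous of degree one. Hence

$$\psi(\tilde a_k,a_k)\le\sum_lr_{lk}\,\psi(\tilde d_l,d_l).$$

Summing over $k$ and using $\sum_kr_{lk}\le1$, we obtain

$$\sum_{j\in\Gamma}\Delta_j(t)\le0. \tag{12}$$

We show that each term is nonnegative, and that it can vanish only if $\tilde Q_k(t)=Q_k(t)$ for all $k\in j$.

Let $\sigma$ be the service slope at $j$. For the linear path $F$, relations (1) and (11) give

$$a_k/a_j=d_k/d_j=:c_k,\qquad d_j=a_j\wedge\sigma.$$

For $\tilde F$, let $\theta_k$ be the derivatives of the functions $\Theta_k$ in (2). They form a probability vector, and

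$$\sum_{k\in j}\psi(\theta_ky,c_ky')=\psi(y,y')+y\sum_{k\in j}\theta_k\log(\theta_k/c_k).$$

A change of variables now gives

$$\Delta_j(t)=\int_{\tilde D_j(t)}^{\tilde A_j(t)}\sum_{k\in j}\theta_k(z)\log\frac{\theta_k(z)}{c_k}\,dz+\int_0^t\big[\psi(\tilde a_j,a_j)-\psi(\tilde d_j,d_j)\big]\,ds. \tag{13}$$

The first integral is nonnegative. For the second, note that $\tilde d_j=\sigma$ a.e. on $\{\tilde Q_j>0\}$ and $\tilde d_j=\tilde a_j\le\sigma$ a.e. elsewhere.

Suppose that $a_j\le\sigma$, so that $d_j=a_j$ and $Q_j=0$. The second integrand vanishes a.e. on $\{\tilde Q_j=0\}$. On a component $(u,v)$ of $\{\tilde Q_j>0\}\cap(0,t)$, the mean of $\tilde a_j$ is $\sigma+\tilde Q_j(v)/(v-u)$. The function $\psi(\cdot,a_j)$ is convex, and it is strictly increasing on $[\sigma,\infty)$. By Jensen's inequality, this component contributes a nonnegative amount, which is positive if $\tilde Q_j(v)>0$. Thus $\Delta_j(t)\ge0$, and equality forces $\tilde Q_j(t)=0$.

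Suppose that $a_j>\sigma=d_j$. On $\{\tilde Q_j>0\}$ the second integrand is $\psi(\tilde a_j,a_j)\ge0$. Elsewhere it is $\psi(\tilde a_j,a_j)-\psi(\tilde a_j,\sigma)$, which is positive because $\tilde a_j\le\sigma<a_j$. Thus $\Delta_j(t)\ge0$. Equality forces $\tilde a_j=a_j$ a.e., and so $\tilde Q_j(t)=(a_j-\sigma)t$. It also forces $\theta_k=c_k$ a.e. in the first integral of (13). Hence $\tilde Q_k(t)=c_k\tilde Q_j(t)=Q_k(t)$.

Together with (12), this proves $\tilde Q=Q$.

*Case 2. $\Gamma$ is a single station.* Let $z_k=1/\sigma_g$ for $k\in g$, and put $w=(\mathrm{Id}-r)^{-1}z$ and $\rho=w\cdot e$. Then $w\cdot\tilde Q(t)=\rho t-z\cdot\tilde D(t)$, and (11) gives

$$w\cdot\tilde Q(t)=(\rho-1)^+t. \tag{14}$$

The same identity holds for $Q$. If $\rho\le1$, both vanish.

If $\rho>1$, the station is always busy and $z\cdot\tilde D(t)=t$. Choose $u\in[0,t]$ with $\tilde D(t)=\tilde A(u)$. Then $\tilde D(t)-\tilde D(u)=\tilde Q(u)$ and $t-u=z\cdot\tilde Q(u)$. Therefore

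$$\tilde Q(t)=\tilde A(t)-\tilde A(u)=G\,\tilde Q(u),\qquad G=ez^{\mathsf T}+r^{\mathsf T}.$$

The rows of $G$ with $e_k>0$ are positive, and every class is accessible through $r$ from such a class. Hence $G$ is primitive.

By iteration, $\tilde Q(t)$ lies in the image of the orthant under every power of $G$. By the Perron–Frobenius theorem, it is a multiple of the positive eigenvector. The multiple is fixed by (14). The same argument applies to $Q$, so $\tilde Q=Q$. □

PROOF OF THEOREM 1. The upper bound and the compactness of the level sets are given by Proposition 2.1 with $b=0$.

Let $F$ be simple, with the input $x$ of Lemma 4.2. Every set of stations is regular. By Proposition 4.2 and continuity, $F$ is the only solution for $x$ that starts empty.

By Lemma 4.1, for each $\delta>0$ there is a neighborhood of $x$ such that, for large $n$, every scaled input in it produces $\|Z_n-F\|_\infty<\delta$. Hence

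$$\liminf_{n\to\infty}\frac1n\log\mathbb P(\|Z_n-F\|_\infty<\delta)\ge-H(x)=-I_{[0,T]}(F). \tag{15}$$

Proposition 4.1 extends this lower bound to every fluid path starting empty. □

## 5. Proof of Theorem 2.

A state is called *reachable* if it is accessible from $\varnothing$. Since the routes have bounded length, there is no cycle of classes, and each customer makes at most $K+1$ transitions. The first lemma plays the role of the communication condition of [13].

LEMMA 5.1. *There is $C$ with the following property. Let $\xi$ be reachable and $s\ge|\xi|\vee1$. With probability at least $e^{-Cs}$, the chain started at $\varnothing$ is at $\xi$ at time $s$ and has never held more than $|\xi|$ customers. The same is true with $\varnothing$ and $\xi$ exchanged. Consequently,*

$$\mathbb P_\xi(|X(t)|\le s)\le e^{-\gamma t+2Cs}\qquad\text{for all }t\ge0. \tag{16}$$

PROOF. Take a sequence of transitions from $\varnothing$ to $\xi$, and erase the customers who have left the network. A customer who was at the head of a queue is still at its head. The remaining sequence is therefore admissible, and it has at most $(K+1)|\xi|$ transitions. In the other direction, serve all customers without new arrivals.

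The total jump rates are bounded, and the positive rates are bounded below. A prescribed sequence of $m\le(K+1)s$ transitions is thus the whole history on $[0,s]$ with probability at least

$$e^{-C_1s}(c_1s)^m/m!\ge e^{-Cs}.$$

Inequality (16) follows from

$$e^{-2Cs}\,\mathbb P_\xi(|X(t)|\le s)\le P_{t+2s}(\varnothing,\varnothing)\le e^{-\gamma t}.\qquad\square$$

LEMMA 5.2. *Let $F$ be a fluid path of finite cost on $[0,T]$, with $Q(0)=0$ and $Q\ne0$ on $(0,T)$. For every $\delta>0$ there is $T'\in[T,T+\delta]$ such that*

$$\liminf_{n\to\infty}\frac1n\log\mathbb P_\varnothing\Big(\sup_{t\le T'}|Q_n(t)-Q(t\wedge T)|<\delta\Big)\ge-I_{[0,T]}(F)-\delta .$$

*If $Q(T)=0$, the condition $X(nT')=\varnothing$ can be added to the event.*

PROOF. Suppose that $Q(T)=0$. For small $\eta>0$, choose $s=s(\eta)\ge\eta$ such that $|Q|<s$ on $[0,\eta]\cup[T-\eta,T]$ and $s\to0$ as $\eta\to0$. By Proposition 4.1, there is a simple path $F'$ of cost at most $I_{[0,T]}(F)+\eta$ such that

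- $\|Q'-Q\|_\infty<\eta$;
- $|Q'|<s$ on $[0,\eta]\cup[T-\eta,T]$;
- $Q'\ne0$ on $[\eta,T-\eta]$.

There are no cycle flows. By construction, $F'$ is therefore a finite sum of route flows transported by increasing homeomorphisms $\tau_j'$ with $\tau_j'(t)\ge t$.

Replace each entry density by customers of mass $1/n$, and let a customer who arrives at $j$ at time $t$ leave at time $\tau_j'(t)$. Perturb the entry times so that no two customers move simultaneously. Since the maps $\tau_j'$ are increasing, this sequence of transitions respects the FIFO rule. At time $\eta$ it produces reachable states $\xi_n$, whose profiles converge to that of $F'$ at time $\eta$.

Now require three successive events.

(a) The chain goes from $\varnothing$ to $\xi_n$ in time $ns$, as in Lemma 5.1.

(b) The scaled process then follows $F'$ on $[\eta,T-\eta]$, within a sufficiently small distance.

(c) The chain then returns to $\varnothing$ in time $ns$, as in Lemma 5.1.

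During (b), the empty stations of $F'$ form a proper subset, which is regular. Proposition 4.2 and Lemma 4.1 therefore apply as in the proof of (15). They give (b) a probability of at least $\exp(-nI_{[0,T]}(F')-o(n))$. Events (a) and (c) each have probability at least $e^{-Cns}$.

The total scaled duration is $T'=T+2(s-\eta)$. Since $Q$ is uniformly continuous, the assertion follows for small $\eta$. If $Q(T)\ne0$, follow $F'$ up to time $T$ and omit (c). □

PROOF OF THEOREM 2. By Proposition 2.1, the sequence $(Q_n)$ satisfies an upper bound with a good rate function, which is infinite unless the path is continuous and starts at zero. In particular, $(Q_n)$ is exponentially tight ([10], Exercise 4.1.10).

By Theorem 4.1.11 and Lemma 1.2.18 of [10], it suffices to consider a continuous $\phi$ with $\phi(0)=0$. We must show that the upper and lower limits of

$$n^{-1}\log\mathbb P(\|Q_n-\phi\|_\infty<\delta)$$

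both tend to $-J_{[0,T]}(\phi)$ as $\delta\to0$.

Select finitely many excursions of $\phi$, including the last one if $\phi(T)\ne0$. Call the remaining intervals *gaps*. The function $\phi$ vanishes at both ends of every gap. As the selection grows, the total length of the gaps decreases to $\mathrm{Leb}\{\phi=0\}$, and the supremum of $|\phi|$ on them tends to zero.

For the upper bound, apply the Markov property at the ends of these intervals. By (16), a gap of length $t$ contributes a factor of at most $e^{-\gamma nt+2C\delta n}$. On a selected excursion, apply Proposition 2.1 with $b=\delta$. By compactness, the resulting exponent tends, as $\delta\to0$, to the corresponding term of $J_{[0,T]}(\phi)$. Letting the selection grow proves the upper bound.

For the lower bound, assume that $J_{[0,T]}(\phi)<\infty$ and fix $\varepsilon>0$. Choose $s$, and then $R$, so that

$$\mathbb P_\varnothing\Big(X(s)=\varnothing,\ \sup_{t\le s}|X(t)|\le R\Big)\ge e^{-(\gamma+\varepsilon)s}.$$

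Repeat this event, and let the chain stay at $\varnothing$ during the bounded remaining time. In this way it crosses a gap of length $t$ from $\varnothing$ to $\varnothing$, with at most $R$ customers, with probability at least $e^{-(\gamma+\varepsilon)nt-O(1)}$.

On the selected excursions use Lemma 5.2, with nearly optimal fluid paths. The total delay can be made arbitrarily small. For a sufficiently large selection, the concatenated event therefore implies $\|Q_n-\phi\|_\infty<\delta$. Letting the selection grow and $\varepsilon\to0$ proves the lower bound. □

## APPENDIX

We show that the fluid equations of a Kelly network can have two solutions that start empty. The example is a fluid version of the construction of Andrews et al. [1] for adversarial packet networks.

Take three Kelly stations with $S_g(t)=t$. Consider deterministic routes through the stations

$$(1),\quad(2),\quad(3),\quad(1,2),\quad(2,1),\quad(1,3,2),\quad(2,3,1).$$

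Suppose that station 1 holds a mass $s$, all of which leaves after service, and that the other stations are empty. Run three phases, each of length $s$.

(a) Feed route $(1,3,2)$ at rate one. At the end, station 1 holds a mass $s$ of this fluid.

(b) Feed routes $(1,2)$ and $(3)$ at rate one. Station 3 receives fluid at rate two and ends with a mass $s$, half of it bound for station 2. Station 1 ends with a mass $s$ on route $(1,2)$, and station 2 stays empty.

(c) Feed route $(2)$ at rate one. Station 2 receives fluid at rate $5/2$ and ends with a mass $3s/2$, all of which leaves after service. Stations 1 and 3 end empty.

Repeat with stations 1 and 2 exchanged. Place the cycle with $s=(3/2)^i$ on the interval $[6s,9s]$, for every $i\in\mathbb Z$. This gives a nonzero solution starting empty.

At every time, the total rate fed into the routes through any one station is at most one. Hence the same input also has a solution with $Q\equiv0$. The input rates are bounded, so both solutions have finite cost on $[0,T]$.

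## REFERENCES

[1] ANDREWS, M., AWERBUCH, B., FERNÁNDEZ, A., LEIGHTON, T., LIU, Z. and KLEINBERG, J. (2001). Universal-stability results and performance bounds for greedy contention-resolution protocols. *J. ACM* **48** 39–69.

[2] ATAR, R. and DUPUIS, P. (1999). Large deviations and queueing networks: Methods for rate function identification. *Stochastic Process. Appl.* **84** 255–296.

[3] BERTSIMAS, D., PASCHALIDIS, I. C. and TSITSIKLIS, J. N. (1998). On the large deviations behavior of acyclic networks of G/G/1 queues. *Ann. Appl. Probab.* **8** 1027–1069.

[4] BRAMSON, M. (1994). Instability of FIFO queueing networks. *Ann. Appl. Probab.* **4** 414–431.

[5] BRAMSON, M. (1996). Convergence to equilibria for fluid models of FIFO queueing networks. *Queueing Systems* **22** 5–45.

[6] CHANG, C.-S. (1995). Sample path large deviations and intree networks. *Queueing Systems* **20** 7–36.

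[7] COMINETTI, R., CORREA, J. and LARRÉ, O. (2015). Dynamic equilibria in fluid queueing networks. *Oper. Res.* **63** 21–34.

[8] DAI, J. G. (1995). On positive Harris recurrence of multiclass queueing networks: A unified approach via fluid limit models. *Ann. Appl. Probab.* **5** 49–77.

[9] DEMBO, A. and ZAJIC, T. (1995). Large deviations: From empirical mean and measure to partial sums process. *Stochastic Process. Appl.* **57** 191–224.

[10] DEMBO, A. and ZEITOUNI, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[11] DUPUIS, P. and ELLIS, R. S. (1995). The large deviation principle for a general class of queueing systems. I. *Trans. Amer. Math. Soc.* **347** 2689–2751.

[12] IGNATIOUK-ROBERT, I. (2000). Large deviations of Jackson networks. *Ann. Appl. Probab.* **10** 962–1001.

[13] IGNATIOUK-ROBERT, I. (2005). Large deviations for processes with discontinuous statistics. *Ann. Probab.* **33** 1479–1508.

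[14] KELLY, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley, Chichester.

[15] KIPNIS, C., OLLA, S. and VARADHAN, S. R. S. (1989). Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* **42** 115–137.

[16] MAJEWSKI, K. (1998). Heavy traffic approximations of large deviations of feedforward queueing networks. *Queueing Systems* **28** 125–155.

[17] O'CONNELL, N. (1997). Large deviations for departures from a shared buffer. *J. Appl. Probab.* **34** 753–766.

[18] PUHALSKII, A. A. (2007). The action functional for the Jackson network. *Markov Process. Related Fields* **13** 99–136.

[19] PUHALSKII, A. A. (2019). Large deviations of the long term distribution of a non Markov process. *Electron. Commun. Probab.* **24**.

[20] PUHALSKII, A. A. (2026). Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks. arXiv:2611.12283.

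[21] PUHALSKII, A. A. and WHITT, W. (1997). Functional large deviation principles for first-passage-time processes. *Ann. Appl. Probab.* **7** 362–381.

[22] ROCKAFELLAR, R. T. (1970). *Convex Analysis*. Princeton Univ. Press.
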